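\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cU{{\mathcal U}}
\newcommand\HH{{\mathbb H}}

\title{Counting cliques in graphs without two intersecting cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B_{r,s}$ be the union of two $r$-cliques with exactly $s$ common vertices. We study $\ex(n,K_{r+t},B_{r,s})$, the largest number of copies of $K_{r+t}$ in an $n$-vertex $B_{r,s}$-free graph. We find its exponent for all $r,s,t$, and its asymptotics whenever $r>2s+t+1$. The leading coefficient is the largest Lagrangian of a constant weight code of length $r-1$. Gerbner and Patk\'os proved that the join of a clique and a Tur\'an graph is extremal in this range if $s=1$. We show that it is the unique extremal graph in the whole range if $s\le 3$, and for every $s$ if $r\ge 2.59s+t+1$. On the other hand, for every $s\ge 4$ there are parameters in the range for which it is not even asymptotically extremal.
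\end{abstract}

\section{Introduction}

Tur\'an's theorem tells us how many edges a graph can have without containing a given clique. In generalized Tur\'an problems other subgraphs are counted in place of edges. We write $\cN(H,G)$ for the number of copies of $H$ in $G$, and $\ex(n,H,F)$ for the maximum of $\cN(H,G)$ over all $F$-free graphs $G$ on $n$ vertices. The general theory goes back to Alon and Shikhelman \cite{AS}, and it is surveyed in \cite{GPal}.

Here $H$ is a clique $K_k$, and the forbidden graph is the \textit{generalized book} $B_{r,s}$, the union of two copies of $K_r$ that have exactly $s$ vertices in common. As usual, $T(n,q)$ is the balanced complete $q$-partite graph on $n$ vertices, and $G_1\vee G_2$ is the join of $G_1$ and $G_2$.

For large $n$, the exact value of $\ex(n,K_k,B_{r,s})$ is known if $s=0$ \cite{GP,LW} (see \cite{Ge} for more than two disjoint cliques) and if $k<r$ \cite{GP,MQ}. If $k\ge 2r-s$, then $K_k$ contains $B_{r,s}$ and the value is $0$. Therefore, throughout the paper we fix integers $1\le s<r$ and $0\le t\le r-s-1$, and we put
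\[
k=r+t,\qquad m=s+2t+1,\qquad q=k-m=r-s-t-1 .
\]

Liu and Wang \cite{LW} considered $t=0$. They solved the case $s=1$, proved that the order of magnitude is $n^{q}$ if $q\ge s$, and gave polynomial bounds if $q<s$. A theorem of Gowers and Janzer \cite{GJ} gives the lower bound $n^{s-o(1)}$ for $t=0$, and the upper bound $o(n^s)$ for $r=s+1\ge 3$. Gerbner and Patk\'os \cite{GP} considered $t\ge1$. They observed that $K_m\vee T(n-m,q)$ is $B_{r,s}$-free, and proved that it gives the right order of magnitude if $q>s$, that is, if $r>2s+t+1$. For $s=1$ they proved that it is extremal in this range, provided $n$ is large. As far as we know, the asymptotics has not been determined for any $s\ge2$. The related problem where the intersection sizes of the $r$-cliques have to come from a given list is studied in \cite{HL,ZWL,ZZ}.

Our first result gives the exponent in every case, and decides when a lower order factor is lost.

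\begin{thm}\label{order}
(i) If $q\ge s-1$, then $\ex(n,K_{k},B_{r,s})=\Theta(n^{\max\{q,s\}})$.

(ii) If $q\le s-2$, then $n^{s}e^{-O(\sqrt{\log n})}\le \ex(n,K_{k},B_{r,s})=o(n^s)$.
\end{thm}

The upper bound in (i) follows from a theorem of Frankl and F\"uredi \cite{FF}, as was noted in \cite{GP,LW}. What is new here is the threshold $q=s-1$ between the two kinds of behavior.

It is natural to expect that $K_m\vee T(n-m,q)$ is extremal whenever $q>s$. This is false. Let us call a family $H$ of $q$-subsets (\textit{blocks}) of $[r-1]=\{1,\dots,r-1\}$ a \textit{packing} if any two blocks share fewer than $s$ points. In other words, $H$ is a constant weight code. For a vector $\xi$ and a set $S$ write $\xi^S=\prod_{i\in S}\xi_i$. Let $p_H(\xi)=\sum_{S\in H}\xi^S$, and let
\[
\lambda=\max\Big\{p_H(\xi): H\text{ is a packing},\ \xi_i\ge 0,\ \sum_{i=1}^{r-1}\xi_i=1\Big\}.
\]
A single block shows that $\lambda\ge q^{-q}$, and $q^{-q}$ is the leading coefficient of the number of $k$-cliques in $K_m\vee T(n-m,q)$.

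\begin{thm}\label{asym}
If $q>s$, then
\[\ex(n,K_{k},B_{r,s})=(\lambda+o(1))n^q.\]
The same holds if $q=s$, provided $t\ge 1$ or $s+1$ is a prime power. In that case $\lambda=\binom{r-1}{s}(r-1)^{-s}$.
\end{thm}

We say that $(r,s,t)$ is \textit{simple} if $q>s$ and, for every pair $(H,\xi)$ attaining $\lambda$, the vector $\xi$ is the uniform distribution on a block of $H$.

\begin{thm}\label{exact}
If $(r,s,t)$ is simple and $n$ is large enough, then
\[\ex(n,K_{k},B_{r,s})=\cN(K_{k},K_m\vee T(n-m,q)),\]
and $K_m\vee T(n-m,q)$ is the only extremal graph.
\end{thm}

The last theorem makes the previous two explicit.

\begin{thm}\label{ranges}
Let $q>s$.

(i) If $s\le 3$, or if $\sum_{j=0}^{s-1}\frac1{q-j}\le 1$, then $(r,s,t)$ is simple. In particular, this holds if $s\le(1-1/e)q$, and so if $r\ge 2.59s+t+1$.

(ii) If $q=s+1\ge 6$, or if $s\ge 0.9q$ and $q$ is large enough, then $\lambda>q^{-q}$.

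(iii) We have $\ex(n,K_{2t+10},B_{t+10,4})=(6/11^4+o(1))n^5$ for every $t\ge 2$, and $\ex(n,K_{2t+12},B_{t+12,5})=(11/12^5+o(1))n^6$ for every $t\ge1$.
\end{thm}

The constants in (iii) come from the small Witt designs, and they exceed $5^{-5}$ and $6^{-6}$, respectively. Thus the exact result of Gerbner and Patk\'os extends to the whole range $q>s$ if and only if $s\le 3$. The threshold $1-1/e$ in (i) is not ours. It appears in the work of I\v{l}kovi\v{c} and Yan \cite{IY} on a hypergraph Tur\'an problem, which builds on \cite{CY,Liu}.

Let us say what remains open. For triples with $q\ge s$ that are not simple we have no exact result, and in general $\lambda$ is given only as the solution of a finite optimization problem. If $q=s$, $t=0$ and $s+1$ is not a prime power, then we prove only the lower bound in Theorem \ref{asym}. We do not determine the leading coefficient for $q=s-1$.

\section{Forbidding $B_{r,s}$ and finding the order of magnitude}

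This section contains the proof of Theorem \ref{order}, together with the tools that are needed later as well. We write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$, and $[a,b]$ for an interval of integers. A \textit{sunflower} with \textit{kernel} $C$ is a family of sets any two of which intersect in exactly $C$.

\begin{thm}[F\"uredi \cite{Fu}]\label{furedi}
For every $k$ there is $c>0$ such that every nonempty family $\cF$ of $k$-sets has a $k$-partite subfamily $\cF^*$ with $|\cF^*|\ge c|\cF|$ and with the following property. For $F\in\cF^*$ and $M\subseteq[k]$, let $F_M$ consist of the elements of $F$ in the parts indexed by $M$. Then there is a family $\cM$ of subsets of $[k]$, closed under intersection and containing $[k]$, such that for every $F\in\cF^*$ we have $\{F\cap F':F'\in\cF^*\}=\{F_M:M\in\cM\}$, and $F_M$ is the kernel of a sunflower of size $k+1$ in $\cF^*$ for every $M\in\cM$ other than $[k]$.
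\end{thm}

We call such a family $\cF^*$ \textit{homogeneous}. A set $T\subseteq[k]$ is \textit{spanning} if $[k]$ is the only member of $\cM$ containing it. In that case $F_T$ determines $F\in\cF^*$. Supersets of spanning sets are spanning.

\begin{thm}[Removal lemma \cite{EFR}]\label{removal}
If an $n$-vertex graph has $o(n^h)$ copies of $K_h$, then it can be made $K_h$-free by deleting $o(n^2)$ edges.
\end{thm}

\begin{thm}[Zykov \cite{Zy}]\label{zykov}
If $j\le h$, then $\ex(n,K_j,K_{h+1})=\cN(K_j,T(n,h))\le\binom hj(n/h)^j$.
\end{thm}

From now on $G$ is a $B_{r,s}$-free graph on $n$ vertices, $\cK$ is the family of the vertex sets of its $k$-cliques, and $g=m-s=2t+1$. A \textit{core} is a member of $\cK$ or the kernel of a sunflower of size $k+1$ in $\cK$. If $\cF^*\subseteq\cK$ is homogeneous, then all the sets $F_M$ with $F\in\cF^*$, $M\in\cM$ are cores.

\begin{lemma}\label{gap}
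(i) If $C,C'$ are cores, possibly equal, then $|C\cap C'|\notin[s,m-1]$.

(ii) Let $C$ and $C_0\subseteq\dots\subseteq C_j$ be cores with $|C_{i+1}\setminus C_i|\le g$ for all $i$. If $|C\cap C_j|\ge s$, then $|C\cap C_0|\ge m$.

(iii) If $A$ is a core of size $m$, then its common neighborhood is $K_{q+1}$-free.
\end{lemma}

\begin{proof}
Suppose that $F,F'\in\cK$ share $s+i$ vertices, where $0\le i\le 2t$. Divide $i$ of the common vertices into two groups of size at most $t$, and remove one group from $F$ and the other from $F'$. We obtain two cliques of order at least $r$ with exactly $s$ common vertices, a contradiction. For arbitrary cores $C,C'$, the sunflowers let us pick $F\in\cK$ with $C\subseteq F$ and $F\cap C'=C\cap C'$, and then $F'\in\cK$ with $F\cap F'=F\cap C'$. This proves (i).

The interval $[s,m-1]$ has $g$ elements, so the sequence $|C\cap C_i|$ cannot jump over it. This gives (ii). In (iii), a copy of $K_{q+1}$ together with $m-1$ vertices of $A$ would be a member of $\cK$ meeting $A$ in $m-1$ vertices.
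\end{proof}

Next we need a variant of a theorem of Frankl and Katona \cite{FK}, with information on the extremal and almost extremal cases. For $g=1$, part (i) below is their theorem, and we follow their double counting. Given subsets $D_x$ ($x\in T$) of a finite set $Y$, let $D_J=\bigcap_{x\in J}D_x$, with $D_\emptyset=Y$. For $y\in Y$ let $T_y=\{x\in T:y\in D_x\}$ and $d(y)=|T_y|$. We say that the sets form a \textit{$g$-system} on $Y$ if
\[|D_J|-|J|\notin[-1,g-2]\qquad\text{for every }J\subseteq T.\]

\begin{lemma}\label{fk}
Every $g$-system has the following properties.

(i) $|Y|\ge|T|+g-1$.

(ii) Suppose that $|Y|=|T|+g-1$. If $g\ge2$, then $D_x=Y$ for all $x$. If $g=1$, then $d(y)>0$ for all $y\in Y$, and $|D_x|=d(y)$ whenever $y\in D_x$.

(iii) If $g\ge3$ and $|Y|=|T|+g$, then $|Y\setminus D_T|\le1$.
\end{lemma}

\begin{proof}
We use induction on $|T|$, the case $T=\emptyset$ being clear. Taking $J=\{x\}$ shows that $|D_x|\ge g$. If $y\in D_x$, then the sets $(D_{x'}\cap D_x)-y$ with $x'\in T_y-x$ form a $g$-system on $D_x-y$. We call it the \textit{derived system}. By induction, $|D_x|\ge d(y)+g-1$.

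If $c\ge0$ is such that $|D_x|\ge d(y)+c$ whenever $y\in D_x$, then
\begin{equation}\label{count}
|T|=\sum_{y\in Y}\sum_{x\in T_y}\frac1{|D_x|}\le\sum_{y:\,d(y)>0}\frac{d(y)}{d(y)+c}\le\frac{|Y||T|}{|T|+c}.
\end{equation}
With $c=g-1$ this gives (i), and the conditions for equality give (ii).

Consider (iii). If $c=g$ can be used in (\ref{count}), then equality holds there, so $d(y)=|T|$ for all $y$ and we are done. Otherwise there are $x$ and $y\in D_x$ with $|D_x|=d(y)+g-1$. Applying (ii) to the derived system, we obtain $D_x\subseteq D_{x'}$ for all $x'\in T_y$. Let $T'=T\setminus T_y$ and note that $|Y\setminus D_x|=|T'|+1$. If $T'=\emptyset$, then $D_T=D_x$ and we are done.

Otherwise let $x'\in T'$. For $x\in J\subseteq T_y$ we have $D_{J+x'}=D_x\cap D_{x'}$. Hence the consecutive integers $|D_x\cap D_{x'}|-i-1$, where $1\le i\le d(y)$, all avoid $[-1,g-2]$. The smallest of them is at most $g-3$, because $y\notin D_{x'}$. So all of them are at most $-2$, and the case $i=1$ gives $D_x\cap D_{x'}=\emptyset$. Therefore the sets $D_{x'}$ with $x'\in T'$ form a $g$-system on $Y\setminus D_x$. Now (i) yields $|T'|+1\ge|T'|+g-1$, contradicting $g\ge3$.
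\end{proof}

Let $\cF^*\subseteq\cK$ be homogeneous, and let $P,T\subseteq[k]$ be disjoint. We say that sets $M_x\in\cM$ ($x\in T$) \textit{separate} $T$ over $P$ if $M_x\cap(P\cup T)=(P\cup T)-x$ for each $x$. Such sets exist if $T$ is minimal with the property that $P\cup T$ is spanning.

\begin{lemma}\label{sep}
Suppose that the sets $M_x$ separate $T$ over $P$, and that $j=|P|+|T|-s-1\ge0$. Add the same $j$ new points to $[k]\setminus(P\cup T)$ and to every $M_x\setminus(P\cup T)$, and call the resulting sets $Y$ and $D_x$. Then the sets $D_x$ form a $g$-system on $Y$, and $|Y|=q+g-1$. Consequently $|T|\le q$. If $|T|=q$, and $t\ge1$ or $j\ge1$, then $M_x=[k]-x$ for all $x\in T$.
\end{lemma}

\begin{proof}
We have $|Y|=k-s-1=q+g-1$. For $J\subseteq T$, the set $\bigcap_{x\in J}M_x\in\cM$ has $s+1+|D_J|-|J|$ elements, and by Lemma \ref{gap} this number is not in $[s,s+g-1]$. So we have a $g$-system, and Lemma \ref{fk} gives the rest. In the case $|T|=q$, $g=1$, $j\ge1$ we use that a new point $y$ has $d(y)=q=|Y|$.
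\end{proof}

Let $\rho=\max\{q,s\}$. By Lemma \ref{sep} with $P=\emptyset$, every minimal spanning set has at most $\rho$ elements. Together with Theorem \ref{furedi} this gives the bound of Frankl and F\"uredi \cite{FF},
\begin{equation}\label{ffbound}
|\cK|=O(n^{\rho}).
\end{equation}
Its case $t=0$ shows that $G$ has $o(n^r)$ copies of $K_r$. By Theorem \ref{removal}, we can fix a set $Z$ of $o(n^2)$ edges such that $\Gamma=G-Z$ is $K_r$-free.

\begin{lemma}\label{pair}
Let $\rho\ge2$, $\varepsilon>0$, and let $n$ be large enough. If $\cF^*\subseteq\cK$ is homogeneous and $|\cF^*|\ge\varepsilon n^\rho$, then some pair $P\subseteq[k]$ is not contained in any spanning set of size at most $\rho$.
\end{lemma}

\begin{proof}
Otherwise every edge of $G$ lies in at most $n^{\rho-2}$ members of $\cF^*$. Every member contains an edge of $Z$, so $|\cF^*|\le|Z|n^{\rho-2}=o(n^\rho)$.
\end{proof}

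The following construction gives our lower bounds for $q\ge s$.

\begin{proposition}\label{lower}
If $q\ge1$, then $\ex(n,K_k,B_{r,s})\ge\lambda n^q-O(n^{q-1})$.
\end{proposition}

\begin{proof}
Let $(H,\xi)$ attain $\lambda$. Take a complete $(r-1)$-partite graph with parts $V_i$ of size $\xi_in-O(1)$. For each block $S\in H$ add a clique $A_S$ on $m$ new vertices, and join it to the parts $V_i$ with $i\in S$. This graph has $\lambda n^q-O(n^{q-1})$ copies of $K_k$.

Every $r$-clique meets exactly one of the sets $A_S$, and it has at least $r-q=s+t+1$ vertices there. Two $r$-cliques belonging to the same block share at least $2(s+t+1)-m=s+1$ vertices. Two $r$-cliques belonging to different blocks $S,S'$ share at most $|S\cap S'|<s$ vertices. So the graph is $B_{r,s}$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
In (i), the upper bound is (\ref{ffbound}), and the lower bound for $q\ge s$ is Proposition \ref{lower}. If $q=s-1$, join $\lfloor n/(2m)\rfloor$ disjoint copies of $K_m$ to $T(\lfloor n/2\rfloor,q)$ (to nothing if $q=0$). This gives $\Omega(n^s)$ copies of $K_k$. As above, two $r$-cliques meeting the same copy of $K_m$ share more than $s$ vertices. Any other two $r$-cliques share at most $q<s$ vertices.

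Now let $q\le s-2$. If $|\cK|=\Omega(n^s)$ for arbitrarily large $n$, take a homogeneous subfamily by Theorem \ref{furedi} and a pair $P$ by Lemma \ref{pair}. A minimal set $T$ for which $P\cup T$ is spanning has at least $s-1$ elements. Lemma \ref{sep} gives $|T|\le q$, a contradiction.

For the lower bound in (ii) we use a discrete form of the construction of Gowers and Janzer \cite{GJ}. For integers $d,L$ consider the $s$-tuples $u=(u_0,\dots,u_{s-1})$ of vectors from $[L]^d$. Some set $\cU$ of at least $L^{ds}(dL^2)^{-s^2}$ of these tuples has a common Gram matrix. For $i\in[k]$ let $v_i(u)=\sum_{j=0}^{s-1}i^ju_j$. Then $\gamma_{ii'}=\langle v_i(u),v_{i'}(u)\rangle$ is the same for all $u\in\cU$. Let $V_1,\dots,V_k$ be disjoint copies of the sets $\{v_i(u):u\in\cU\}$. For $i\ne i'$, join $v\in V_i$ to $v'\in V_{i'}$ if $\langle v,v'\rangle=\gamma_{ii'}$. Every $u\in\cU$ gives a $k$-clique, and these cliques are distinct, as Vandermonde matrices are nonsingular.

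For any distinct indices $i_0,\dots,i_s$ there are nonzero reals $c_0,\dots,c_s$ with $\sum_jc_jv_{i_j}(u)=0$ for all $u$. If vertices $w_j\in V_{i_j}$ form a clique, then $\|\sum_jc_jw_j\|^2=\sum_{j,j'}c_jc_{j'}\gamma_{i_ji_{j'}}=0$. Thus an $s$-clique has at most one common neighbor in each of the other parts, so at most $k-s<2(r-s)$ in total. Hence the graph is $B_{r,s}$-free. It has at most $k(sk^sL)^d$ vertices. The choice $d=\lceil\sqrt{\log n}\rceil$ and $L=\lfloor(n/k)^{1/d}/(sk^s)\rfloor$ completes the proof.
\end{proof}

\section{Forbidding $B_{r,s}$ and finding the leading term}

Here we prove Theorem \ref{asym}, starting with the case $q>s$. We need two more tools. The first is the Loomis--Whitney inequality \cite{LoW}: if $X$ is a finite set of $s$-tuples and $X_1,\dots,X_s$ are its projections obtained by omitting one coordinate, then $|X|^{s-1}\le\prod_i|X_i|$. The second is the following standard form of symmetrization.

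\begin{lemma}\label{symm}
Let $p$ be a linear combination of monomials $\xi^K$, where the sets $K$ are cliques of $\Gamma$. The maximum of $p$ over the probability vectors on $V(\Gamma)$ is attained at a vector supported on a clique.
\end{lemma}

\begin{proof}
Take a maximizer with minimal support. If $u,v$ are nonadjacent vertices of the support, then $p$ changes linearly as weight is moved from $u$ to $v$. So one of the two weights can be made zero without decreasing $p$, a contradiction.
\end{proof}

We say that $F\in\cK$ is of \textit{star type} if it has an $m$-subset $A$ such that every set between $A$ and $F$ is a core. If $t=0$ and $q=s+1$, we say that $F$ is of \textit{pair type} if it can be partitioned into $q$ pairs so that every union of these pairs is a core.

\begin{lemma}\label{types}
If $q>s$, then all but $o(n^q)$ members of $\cK$ are of star type or of pair type.
\end{lemma}

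\begin{proof}
By Theorem \ref{furedi}, it is enough to show that if $\cF^*\subseteq\cK$ is homogeneous, $|\cF^*|\ge\varepsilon n^q$ and $n$ is large, then the members of $\cF^*$ are of one of these types. There is no spanning set of size $q-1$, so the minimal spanning sets have size $q$. If $[k]-x\in\cM$ for $q$ elements $x$, then the members of $\cF^*$ are of star type. By Lemma \ref{sep} with $P=\emptyset$, this is the case unless $t=0$ and $q=s+1$. So assume that $t=0$, $q=s+1$, $k=2q$, and that $[k]-x\in\cM$ for fewer than $q$ elements $x$.

Let $\{y,z\}$ be the pair given by Lemma \ref{pair}, and let $T$ be minimal such that $S=T+y$ is spanning. Then $|T|\ge q-1$. By Lemma \ref{sep} with $P=\{y\}$ and our assumption, $|T|=q-1$, and so $z\notin S$. For $x\in T$ the set $S-x+z$ is not spanning, so it lies in some $M_x\in\cM$ other than $[k]$. Similarly, $T$ lies in some $M_y\in\cM$ other than $[k]$. These $q$ sets separate $S$ over $\emptyset$. Thus the sets $D_x=M_x\setminus S$ with $x\in S$ form a $1$-system on the $q$-set $Y=[k]\setminus S$, and Lemma \ref{fk} (ii) applies to it.

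We have $z\in D_x$ for all $x\in T$. If also $z\in D_y$, then all the sets equal $Y$, which we excluded. So $d(z)=q-1$, and for every $x\in T$ we have $D_x=Y-w_x$ for some $w_x\ne z$.

Suppose that the points $w_x$ are not all equal. Then every point of $Y$ lies in some $D_x$ with $x\in T$, so it is missing from exactly one of the $q$ sets. Hence the complements of the sets $M_x$ are the disjoint pairs $\{x,w_x\}$ and $\{y,z\}$, and we have pair type.

Suppose now that $w_x=w$ for all $x\in T$. Then $w\in D_y$ and $d(w)=1$, so $D_y=\{w\}$. If $s=1$, this is pair type again. We finish the proof by showing that $s\ge2$ is impossible. Let $C=M_y=T+w$ and $B=[k]\setminus C$. Both sets have $s+1$ elements, and $B\cup I\in\cM$ for every proper subset $I$ of $T$. For an $(s+1)$-set $b$ of vertices, let $\cF_b=\{F\in\cF^*:F_B=b\}$. A member $F$ of $\cF_b$ is determined by $F_T$.

If $x\in T$ and $M\in\cM$ contains $T-x+y$, then $B\subseteq M$ by Lemma \ref{gap} (ii), applied to a chain from $B$ to $B\cup(T-x)$. Thus $F_{T-x+y}$ determines $F_B$. So if $n_x(b)$ is the number of distinct sets $F_{T-x}$ with $F\in\cF_b$, then $\sum_bn_x(b)\le n^s$. The Loomis--Whitney and AM--GM inequalities give
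\[\sum_b|\cF_b|^{1-1/s}\le\sum_b\frac1s\sum_{x\in T}n_x(b)\le n^s.\]
Hence the families with $|\cF_b|\le(\varepsilon n/2)^s$ have at most $\varepsilon n^{q}/2$ members altogether.

Consider any other $b$. A member of $\cM$ containing $s$ elements of $C$ contains $C$, since no member of $\cM$ has size $s$. So every edge lies in at most $n^{s-2}$ of the cliques $F_C$ with $F\in\cF_b$, and $\Omega(n^2)$ edges are needed to cover these cliques. By Theorem \ref{removal}, the common neighborhood of $b$ contains $\Omega(n^{s+1})$ copies of $K_{s+1}$. Thus $b$ lies in $\Omega(n^q)$ members of $\cK$. By (\ref{ffbound}) there are $O(1)$ such sets $b$, and they account for $O(n^{s})$ members of $\cF^*$. This contradicts $|\cF^*|\ge\varepsilon n^q$.
\end{proof}

\begin{proposition}\label{reduce}
If $q>s$, then there is a family $\cH$ of $q$-cliques of $\Gamma$, partitioned into $\cH_1$ and $\cH_2$, with the following properties.

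(i) $|\cK|\le|\cH_1|+\frac12|\cH_2|+o(n^q)$.

(ii) Two distinct members of $\cH$ whose union is a clique share fewer than $s$ vertices.

(iii) For every $S\in\cH_1$ there is a core $A(S)$ of size $m$ with $A(S)\cup S\in\cK$, such that $A(S)=A(S')$ whenever $S,S'\in\cH_1$ and $|S\cap S'|\ge s$.
\end{proposition}

\begin{proof}
For each clique $F$ of star type fix a set $A$ as in the definition, and assign the $q$-set $F\setminus A$ to $F$. For each other clique $F$ of pair type fix a partition into pairs, and assign to $F$ two disjoint transversals of the pairs. Note that if $F$ is of pair type and a core $C$ meets $F$ in at least $s$ vertices, then $C\cap F$ is a union of pairs. Indeed, if $C$ splits a pair, then some union of pairs meets $C$ in exactly $s$ vertices.

Suppose that $S$ is assigned to $F$, that $S'$ is assigned to $F'$, and that $|S\cap S'|\ge s$. We claim that if $S\cup S'$ is a clique, then $F=F'$ and $S=S'$.

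Let $F=A\cup S$ be of star type. By Lemma \ref{gap} (ii) we have $A\subseteq F'$. For $v\in S\cap S'$, both $A$ and $A+v$ are cores inside $F'$ with at least $s$ vertices. They cannot both be unions of pairs, so $F'=A'\cup S'$ is of star type too. Applying Lemma \ref{gap} (ii) to $A$ and a chain from $A'$ to $F'$, we obtain $A=A'$. So far we have not used that $S\cup S'$ is a clique. If it is, then $S=S'$ by Lemma \ref{gap} (iii).

Let both $F$ and $F'$ be of pair type. If $F=F'$, then $S=S'$, because the two sets assigned to $F$ are disjoint. Otherwise $F\cap F'$ consists of exactly $s$ pairs of $F$, and also of exactly $s$ pairs of $F'$. So there are vertices $v\in S\setminus F'$ and $v'\in S'\setminus F$, and they are adjacent. Then $(F\cap F')+v+v'$ is a member of $\cK$ that meets $F$ in $2s+1$ vertices, a contradiction. This proves the claim.

In particular, no set is assigned twice. Discard the $o(n^q)$ assigned sets that contain an edge of $Z$. Let $\cH_1$ and $\cH_2$ consist of the remaining sets of star type and pair type cliques, respectively. Then (i) follows from Lemma \ref{types}, and we have proved (ii) and (iii).
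\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
The lower bound is Proposition \ref{lower}. Let $q>s$. A clique of $\Gamma$ has at most $r-1$ vertices, and by Proposition \ref{reduce} (ii) the members of $\cH$ inside it form a packing. So Lemma \ref{symm} shows that $p_{\cH}(\xi)\le\lambda$ for every probability vector $\xi$. The uniform vector gives
\begin{equation}\label{Hbound}
|\cH|\le\lambda n^q,
\end{equation}
and we are done by Proposition \ref{reduce} (i).

From now on let $q=s$. All the $s$-subsets of $[r-1]$ form a packing, so $\lambda\ge\binom{r-1}s(r-1)^{-s}$. Theorem \ref{zykov} applied to $\Gamma$ gives $\cN(K_s,G)\le\binom{r-1}s(r-1)^{-s}n^s+o(n^s)$. Therefore it is enough to prove that
\begin{equation}\label{shadow}
|\cK|\le\cN(K_s,G)+o(n^s).
\end{equation}
We will use the following simple fact. If any two members of a family of $(m+1)$-sets are disjoint or share $m$ points, then the family has at most as many members as it covers points. Indeed, as $m\ge2$, the family splits into intersecting subfamilies on disjoint ground sets, and each of these has a common $m$-subset or lies in an $(m+2)$-set. If $s=1$, then this fact applies to $\cK$ and gives (\ref{shadow}). So let $s\ge2$.

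Assume first that $t=0$ and $s+1$ is a power of a prime $p$. Here we use the method of Frankl and Wilson \cite{FW}. We have $k=2s+1$. Consider the matrix with entries $\binom{|F\cap F'|-s-1}{s}$, where $F,F'\in\cK$. The diagonal entries are $1$. If $s<|F\cap F'|<k$, then the entry is $0$. If $|F\cap F'|=i<s$, then the entry is $\pm\binom{2s-i}{s}$, which is divisible by $p$ by Lucas' theorem. So the matrix is nonsingular. For a vertex set $I$, let $\chi_I\in\mathbb Q^{\cK}$ be the indicator vector of the members containing $I$. The entries are given by a polynomial of degree $s$ in $|F\cap F'|$, so the columns lie in the span of the vectors $\chi_I$ with $|I|\le s$. Each of these is a multiple of the sum of the vectors $\chi_S$ over the $s$-cliques $S\supseteq I$. Hence $|\cK|\le\cN(K_s,G)$.

Assume now that $t\ge1$, so $g\ge3$. Let us say that $F\in\cK$ is \textit{of the first kind} if there is a chain of cores from some $m$-set $A$ to $F$ in which each step adds at most two vertices. Otherwise, $F$ is \textit{of the second kind} if $F=B\cup R$, where $|B|=m+1$, $|R|=s-1$, and every set between $B$ and $F$ is a core.

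All but $o(n^s)$ members of $\cK$ are of one of these kinds. To see this, take a homogeneous family of size $\Omega(n^s)$, the pair $P$ from Lemma \ref{pair}, and a minimal set $T$ such that $P\cup T$ is spanning. Then $|T|\ge s-1$, so Lemma \ref{sep} applies. If $|T|=s$, then the members are of star type, hence of the first kind. If $|T|=s-1$, then $j=0$ and $|Y|=|T|+g$, so $|Y\setminus D_T|\le1$ by Lemma \ref{fk} (iii). If $D_T=Y$, then $M_x=[k]-x$ for all $x\in T$, and the members are of one of the two kinds. Otherwise, intersecting the sets $M_x$ one by one shows that the members are of the first kind.

If $F$ is of the first kind, then by Lemma \ref{gap} (ii) no other member of $\cK$ contains the $s$-set $F\setminus A$. For each $F$ of the second kind fix a decomposition $F=B\cup R$, and say that $F$ \textit{marks} the $s$-sets $R+v$ with $v\in B$. It remains to show that there are at least as many marked sets as cliques of the second kind.

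Suppose that $F=B\cup R$ and $F'=B'\cup R'$ mark the same set $S=R+v=R'+v'$. Two applications of Lemma \ref{gap} (ii) give first $|F'\cap B|\ge m$ and then $|B\cap B'|\ge m$. If $R\ne R'$, then $v\in R'$ and $v'\in R$. In that case $B-v=B\cap B'=B'-v'$, so $F=(B\cap B')\cup S=F'$, contradicting $R\ne R'$. Thus every marked set comes from a unique $R$. For a fixed $R$, any two of the sets $B$ are disjoint or share $m$ vertices. By the fact above, their number is at most the number of marked sets coming from $R$. Summing over $R$ proves (\ref{shadow}).
\end{proof}

\section{Forbidding $B_{r,s}$ and finding the extremal graph}

We now turn to Theorem \ref{exact}. The only additional tool is a special case of a stability theorem.

\begin{thm}[Ma, Qiu \cite{MQ}]\label{mq}
Let $q\ge2$. An $n$-vertex $K_{q+1}$-free graph with $(q^{-q}-o(1))n^q$ copies of $K_q$ can be turned into $T(n,q)$ by adding and deleting $o(n^2)$ edges.
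\end{thm}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $f(n)=\cN(K_q,T(n-m,q))$ be the number of $k$-cliques in $K_m\vee T(n-m,q)$. This graph is $B_{r,s}$-free, as in the proof of Proposition \ref{lower}. We will find $n_0$ such that if $n\ge n_0$, $|\cK|\ge f(n)$, and every vertex of $G$ lies in at least
\begin{equation}\label{mindeg}
f(n)-f(n-1)=(1+o(1))(n/q)^{q-1}
\end{equation}
members of $\cK$, then $G=K_m\vee T(n-m,q)$.

This is enough. Indeed, start with any $G$ satisfying $|\cK|\ge f(n)$, and repeatedly delete a vertex that violates the degree condition for the current order $n'$. Each step increases $|\cK|-f(n')$ by at least one. If $n>n_0+\binom{n_0}k$, then the process stops with $n'>n_0$. The final graph is $K_m\vee T(n'-m,q)$, so no step was made.

\begin{clm}
There are a core $A$ of size $m$ and a balanced partition $V_1,\dots,V_q$ of $V(G)$ such that $A\cup S\in\cK$ for all but $o(n^q)$ transversals $S$ of the partition.
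\end{clm}

\begin{proof}
As $\lambda=q^{-q}$, Proposition \ref{reduce} (i) and (\ref{Hbound}) give $|\cH_1|=(q^{-q}-o(1))n^q$. We show that $\Gamma$ has $o(n^{q+1})$ copies of $K_{q+1}$.

Fix $\delta>0$, and let $\sigma(\xi)$ be the elementary symmetric polynomial of degree $q+1$ in $r-1$ variables. It vanishes on the uniform distribution on a block. Since $(r,s,t)$ is simple, compactness gives $\eta>0$ such that $p_H(\xi)\le\lambda-\eta$ for all packings $H$ and all probability vectors with $\sigma(\xi)\ge\delta$. As $\sigma(\xi)\le1$, it follows that $p_H(\xi)+\eta\sigma(\xi)\le\lambda+\eta\delta$ for all packings and all probability vectors. Now apply Lemma \ref{symm} to $p_\cH(\xi)+\eta\sum_K\xi^K$, where $K$ runs through the $(q+1)$-cliques of $\Gamma$. At the uniform vector we obtain
\[\frac{|\cH|}{n^q}+\eta\,\frac{\cN(K_{q+1},\Gamma)}{n^{q+1}}\le\lambda+\eta\delta.\]
So $\cN(K_{q+1},\Gamma)\le(\delta+o(1))n^{q+1}$ for every $\delta>0$, as required.

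By Theorems \ref{removal} and \ref{mq}, $\Gamma$ differs in $o(n^2)$ edges from a Tur\'an graph with parts $V_1,\dots,V_q$. Hence all but $o(n^q)$ members of $\cH_1$ are transversals, and so all but $o(n^q)$ transversals belong to $\cH_1$. Choose two transversals $S,S'$ independently and uniformly at random, and pass from $S$ to $S'$ by changing one coordinate at a time. Each of the $q+1$ transversals on the way is uniformly distributed, so with probability $1-o(1)$ all of them are in $\cH_1$. Consecutive ones share at least $q-1\ge s$ vertices. By Proposition \ref{reduce} (iii), $A(S)=A(S')$ with probability $1-o(1)$, and the claim follows.
\end{proof}

Let $L$ be the common neighborhood of $A$. Then $|L|=n-o(n)$, all but $o(n^q)$ transversals are cliques inside $L$, and $G[L]$ is $K_{q+1}$-free by Lemma \ref{gap} (iii). For $v\in L$ let $d_i(v)$ be the number of neighbors of $v$ in $V_i\cap L$. No transversal consisting of such neighbors is a clique, so $\prod_id_i(v)=o(n^q)$, uniformly in $v$. Fix an index $i(v)$ with $d_{i(v)}(v)=o(n)$. Put $\varepsilon=1/(4q^2)$ and
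\[U=\Big\{v\in L:\sum_id_i(v)\ge(1-\varepsilon)\frac{q-1}qn\Big\},\qquad U_i=\{v\in U:i(v)=i\},\]
and let $W=V(G)\setminus(A\cup U)$. All but $o(n^2)$ pairs between different parts are edges. Therefore all but $o(n)$ vertices of $V_i$ are in $U_i$, and $|W|=o(n)$.

A vertex of $U_i$ is adjacent to all but at most $\varepsilon n$ vertices outside $V_i$. Hence any set of at most $q$ vertices of $U\setminus U_j$ has at least $n/(2q)$ common neighbors in $U_j$. This has two consequences. First, every $U_i$ is independent, since an edge inside it could be extended greedily to a copy of $K_{q+1}$ in $L$. Second, $A\cup S$ is a core for every clique $S\subseteq U$. Indeed, if $|S|<q$, then $S$ can be extended greedily to a $q$-clique in $k+1$ disjoint ways.

Let $\cK'=\{F\in\cK:A\not\subseteq F\}$. For $F\in\cK'$, Lemma \ref{gap} (ii) applied to a chain from $A$ to $A\cup(F\cap U)$ shows that $F$ has at most $s-1$ vertices outside $W$. A homogeneous subfamily of $\cK'$ has a spanning set $T$ of size $q$, and each set $F_T$ has at least $q-s+1\ge2$ vertices in $W$. So Theorem \ref{furedi} gives $|\cK'|=O(|W|^2n^{q-2})$.

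Let $v\in W$. If $v\notin L$, then no clique contains $A+v$. If $v\in L$, then its neighborhood in $L$ is $K_q$-free and has fewer than $(1-\varepsilon)(q-1)n/q$ vertices. By Theorem \ref{zykov}, at most $(1-\varepsilon)(n/q)^{q-1}$ members of $\cK$ contain $A+v$. Summing (\ref{mindeg}) over $W$, we obtain
\[|W|(1+o(1))(n/q)^{q-1}\le|W|(1-\varepsilon)(n/q)^{q-1}+O(|W|^2n^{q-2}).\]
As $|W|=o(n)$, this forces $W=\emptyset$. Thus $G=K_m\vee G[U]$, where $G[U]$ is $q$-partite. Now $|\cK|\ge f(n)$ implies that $G[U]=T(n-m,q)$.
\end{proof}

\section{Forbidding large intersections and finding the Lagrangian}

It remains to prove Theorem \ref{ranges}. For (i) we use the entropy method of Chao and Yu \cite{CY}. I\v{l}kovi\v{c} and Yan \cite{IY} reached the threshold $1-1/e$ under a weaker hypothesis than ours. For packings the argument is short, and we include it because we also need the case of equality. We write $\HH$ for entropy with natural logarithms. For (iii) we rely on the following result.

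\begin{thm}[Frankl, F\"uredi \cite{FF2}]\label{witt}
Suppose that a family of $q$-subsets of $[n]$ has no members $A,B,C$ with $|A\cap B|=q-1$ and $A\triangle B\subseteq C$. Then it has at most $(6/11^4+o(1))n^5$ members if $q=5$, and at most $(11/12^5+o(1))n^6$ members if $q=6$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{ranges}]
(i) Let $(H,\xi)$ attain $\lambda$. We may assume that all the blocks lie in the support of $\xi$. By Lagrange multipliers, $\partial_ip_H(\xi)=q\lambda$ for every $i$ in the support.

Assume first that $\sum_{j<s}1/(q-j)\le1$. Choose a block $S$ with probability $\xi^S/\lambda$, and list it in a uniformly random order as $X_1,\dots,X_q$. Then each $X_j$ has distribution $\xi$. Let $D=\exp\HH(X_1)$. As $\xi_i\le1/q$ for all $i$, we have $D\ge q$, with equality only if $\xi$ is uniform on a block. Taking the expectation of $\log(\lambda/\xi^S)$ gives $\HH(S)=\log\lambda+q\log D$. Since $X_1,\dots,X_s$ determine $S$,
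\[\exp\HH(X_1,\dots,X_s)=\lambda D^q\prod_{j=0}^{s-1}(q-j).\]
For $0\le j<s$ let $z=\exp\HH(X_{j+1}\mid X_1,\dots,X_j)$. Let $I$ be an independent random index that equals each of $1,\dots,j$ with probability $1/(z+j)$, and equals $j+1$ otherwise. Then $X_I$ has distribution $\xi$, and together with $X_1,\dots,X_j$ it determines $I$. So
\[\log D\ge\HH(X_I\mid X_1,\dots,X_j)=\HH(I)+\frac z{z+j}\log z=\log(z+j).\]
Thus $z\le D-j$, and the chain rule gives
\[\lambda\le\varphi(D):=D^{-q}\prod_{j=0}^{s-1}\frac{D-j}{q-j}.\]
We have $\varphi(q)=q^{-q}$. For $D>q$ the quantity $D\varphi'(D)/\varphi(D)=\sum_{j<s}D/(D-j)-q$ is negative. This is clear if $s=1$, and otherwise it is smaller than $\sum_{j<s}q/(q-j)-q\le0$. As $\lambda\ge q^{-q}$, we must have $D=q$, so the triple is simple. The assumption holds if $s\le(1-1/e)q$, because the sum is at most $\log(q/(q-s))$.

The only case with $s\le3$ that is not covered is $s=3$, $q=4$. Let $N$ be the size of the support of $\xi$. Every triple lies in at most one block, so Maclaurin's inequality gives $4\lambda N=\sum_i\partial_ip_H(\xi)\le\binom N3N^{-3}$, where the sum is over the support. For $N\ge6$ this implies $\lambda\le(N-1)(N-2)/(24N^3)<1/256$, which is impossible. For $N\le5$ only one block fits in the support, and $\xi$ is uniform on it by the AM--GM inequality.

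(ii) We use packings on $N=q+s\le r-1$ points with uniform weights, so that $\lambda q^q\ge|H|(q/N)^q$.

Let $q=s+1$. As observed by Graham and Sloane \cite{GS}, the $q$-subsets of $[N]$ with a given sum modulo $N$ form a packing. So we can take $|H|\ge\binom{2s+1}{s}/(2s+1)$, which is the Catalan number $c_s$. For $s=5$ we have $42(6/11)^6>1$. For $s\ge6$ we have $c_s\ge2^{s+1}$ and $q/N>1/2$. In both cases $\lambda q^q>1$.

Let $s\ge0.9q$. The number of $q$-subsets of $[N]$ that meet a given one in at least $s$ points is
\[\sum_{i\le q-s}\binom qi\binom si\le\Big(\sum_{i\le q/10}\binom qi\Big)^2\le e^{0.651q}.\]
So the greedy algorithm finds a packing with at least $\binom Nqe^{-0.651q}$ blocks. We also have $\binom Nq(q/N)^q(s/N)^s\ge1/(N+1)$ and $(N/s)^s\ge(19/9)^{0.9q}\ge e^{0.672q}$. Hence $\lambda q^q\ge e^{0.02q}/(2q)$, which exceeds $1$ if $q$ is large.

(iii) Here $(q,s)=(5,4)$ and $r-1\ge11$, or $(q,s)=(6,5)$ and $r-1\ge12$. The Steiner systems $S(4,5,11)$ and $S(5,6,12)$ have $66$ and $132$ blocks. With uniform weights they give $\lambda\ge6/11^4$ and $\lambda\ge11/12^5$, respectively.

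Conversely, let $(H,\xi)$ attain $\lambda$. Replace each point $i$ by a class of $\lfloor\xi_in\rfloor$ points, and each block by all its transversals. If two of the resulting sets share $q-1$ points, then they come from the same block, so their symmetric difference lies inside one class. Thus Theorem \ref{witt} applies to this family of $(\lambda-o(1))n^q$ sets, and it gives the matching upper bounds on $\lambda$. Theorem \ref{asym} completes the proof.
\end{proof}

\end{document}
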